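\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\bk}{\mathbf k}
\newcommand{\fock}{{\mathbb H}_S}
\newcommand{\Wfock}{\widetilde{\mathbb H}^{\bk}_S}
\newcommand{\Lie}{\widetilde{\mathfrak H}^{\bk}_S}
\newcommand{\wa}{\tilde{\mathfrak a}}
\newcommand{\wt}{\tilde{\mathfrak t}}
\newcommand{\fM}{\mathfrak M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
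\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\pH}{{}^p\!H}
\newcommand{\IC}{{\rm IC}}
\newcommand{\Supp}{{\rm Supp}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\gr}{{\rm gr}\,}
\newcommand{\pr}{{\rm pr}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\vac}{|0\rangle}

\begin{document}
\title[Nested Hilbert schemes and Lie algebras]
{Nested Hilbert schemes, intersection cohomology and infinite dimensional Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a smooth projective surface $S$ and integers $0<k_1<\dots<k_r=k$. We show that the Heisenberg algebra of $S$, extended by $k$ translation operators, acts on the sum
$$\Wfock=\bigoplus_{n\ge 0}IH^*\big(S^{[n,n+k_1,\dots,n+k_r]}\big)$$
of the intersection cohomology groups of the nested Hilbert schemes. The space of vacuum vectors is the intersection cohomology of a stack of flags of $0$-dimensional sheaves. The creation and translation operators generate $\Wfock$ freely from finitely many vectors. This extends the theorem of Li and Qin, and Cheah's formula, from $S^{[n,n+1]}$ to all nested Hilbert schemes. With ordinary cohomology, the theorem fails for $S^{[n,n+k]}$ whenever $k\ge 2$.
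\end{abstract}

\maketitle

\section{Introduction}

Throughout, $S$ is a connected smooth complex projective surface, $S^{[n]}$ is its Hilbert scheme of $n$ points, and $S^{(n)}$ is its $n$-th symmetric product. For a variety $X$, write $p(X)=\sum_i(-1)^i\dim IH^i(X)\,z^i$. G\"ottsche \cite{Got} proved that
$$
\mathsf G_S(z,q):=\sum_{n\ge0}p(S^{[n]})\,q^n
=\prod_{n\ge1}\prod_{i=0}^4\big(1-z^{2n-2+i}q^n\big)^{-(-1)^ib_i(S)}.
$$
By the work of Grojnowski \cite{Gro} and Nakajima \cite{Na1}, this product is the character of an irreducible representation of a Heisenberg algebra on $\fock=\bigoplus_nH^*(S^{[n]})$. For the incidence Hilbert schemes, Cheah \cite{Ch2} found
\begin{equation}\label{cheah}
\sum_{n\ge0}p(S^{[n,n+1]})\,q^n=\frac{p(S)}{1-z^2q}\cdot\mathsf G_S(z,q).
\end{equation}
Li and Qin \cite{LQ1} accounted for each factor of \eqref{cheah}. They constructed $H^*(S)$-linear Heisenberg operators and a translation operator $\wt$, and their main theorem amounts to an isomorphism of representations
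\begin{equation}\label{liqin}
\bigoplus_{n\ge0}H^*(S^{[n,n+1]})\cong\fock\otimes\Q[\wt]\otimes H^*(S).
\end{equation}
An equivariant version is given in \cite{LQ2}, and the Chow motive of $S^{[n,n+1]}$ is computed in \cite{dCM}.

The other nested Hilbert schemes are singular \cite{Ch1}, and they can be reducible \cite{RT}. What is known about their topology is mostly numerical. Boccalini \cite{Boc} computed the Betti numbers of the punctual nested Hilbert schemes of types $(n,n+2)$ and $(n,n+1,n+2)$. Nakajima and Yoshioka \cite{NY} treated the smooth varieties of pairs of ideals whose quotient is a direct sum of copies of one skyscraper sheaf. For an arbitrary type, Fasola, Graffeo, Lewa\'nski and Ricolfi \cite{FGLR} showed that the generating series of the Euler numbers of the punctual schemes is Euler's product times a rational function.

In this paper we extend \eqref{cheah} and \eqref{liqin} to nested Hilbert schemes of every type, by passing to intersection cohomology. Fix $\bk=(k_1,\dots,k_r)$ with $0=k_0<k_1<\dots<k_r=k$, and put
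$$
X_n=S^{[n,n+k_1,\dots,n+k_r]},\qquad
\Wfock=\bigoplus_{n\ge0}IH^*(X_n),\qquad
Y=\prod_{i=1}^rS^{(k_i-k_{i-1})}.
$$
A point of $X_n$ is a chain of ideal sheaves $I_0\supset\dots\supset I_r$. The sheaves $Q_i=I_0/I_i$ define a point of the stack $\fM$ of chains of surjections $Q_r\to\dots\to Q_1$, where $Q_i$ has length $k_i$. Let $B$ be the quasi-projective scheme of such chains together with a basis of $H^0(Q_r)$, so that $\fM=[B/GL_k]$. The supports of the $I_{i-1}/I_i$ give a map $X_n\to Y$, which makes $\Wfock$ an $H^*(Y)$-module. For $\bk=(1)$ we have $B=Y=S$.

We first construct $H^*(Y)$-linear Heisenberg operators $\wa_m(\alpha)$ on $\Wfock$, for $m\in\Z$ and $\alpha\in H^*(S)$. They extend Nakajima's operators from the locus where the new points stay away from $\Supp(Q_r)$. For $\bk=(1)$ they are the operators of Li and Qin. The main task is then to identify the vacuum space
$$
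V=\{v\in\Wfock\mid \wa_m(\alpha)v=0\text{ for all }m>0\text{ and all }\alpha\}.
$$
We prove that pulling back from $\fM$ to all the $X_n$, and then projecting to $V$, is an isomorphism $IH^*(\fM)\to V$. The Chern classes of the vector bundle $H^0(Q_r)$ on $\fM$ thus become operators $\wt_1,\dots,\wt_k$ on $\Wfock$, which we call translation operators. Let $\Lie$ be the direct sum of the Heisenberg algebra and the abelian Lie superalgebra $H^*(Y)\oplus\bigoplus_j\Q\wt_j$.

\begin{theorem}\label{int_thm}
For every $\bk$, the space $\Wfock$ is a representation of $\Lie$, and
$$
\Wfock\cong\fock\otimes IH^*(\fM)
$$
as representations. As a module over the Heisenberg and translation operators,
$$
\Wfock\cong\fock\otimes\Q[\wt_1,\dots,\wt_k]\otimes IH^*(B).
$$
Moreover, there is a polynomial $P_\bk\in\Z[z,q]$, of degree at most $\binom k2$ in $q$ and with $P_\bk(z,1)=p(B)$, such that
\begin{equation}\label{main_formula}
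\sum_{n\ge0}p(X_n)\,q^n=\frac{P_\bk(z,q)}{\prod_{j=1}^k(1-z^{2j}q^j)}\cdot\mathsf G_S(z,q).
\end{equation}
\end{theorem}

In particular, the intersection Betti numbers of all the $X_n$ are determined by those with $n\le\binom k2$ and the Betti numbers of $S$. The method also gives a motivic refinement of the rationality theorem of \cite{FGLR}, and lowers their bound $\frac54k^2-2k+1$ on the degree of the numerator to $\binom k2$ (Corollary~\ref{motivic}).

Intersection cohomology cannot be replaced by ordinary cohomology. For every $k\ge2$, we show that $\bigoplus_nH^*(S^{[n,n+k]})$ has no $H^*(Y)$-linear Heisenberg action with the usual bi-degrees (Proposition~\ref{failure}).

Two features of the case $\bk=(1)$ are weaker in general. First, the operators depend on a splitting in the decomposition theorem, although the Heisenberg operators are canonical on the associated graded space of the perverse filtration. Second, $\wt_j$ raises the cohomological degree by exactly $2j$, but we only prove that it raises $n$ by $j$ up to a bounded error. We do not know whether this error can always be removed.

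The paper is arranged as follows. In \S\ref{sect_basics} we collect background and show that $X_n$ is smooth over $\fM$. In \S\ref{sect_heis} we construct the Heisenberg operators, compare them with those of \cite{LQ1}, and treat ordinary cohomology. In \S\ref{sect_trans} we determine the vacuum space and define the translation operators. Theorem~\ref{int_thm} is proved in \S\ref{sect_main}, which also contains examples and the extension to quasi-projective surfaces.

\medskip\noindent
{\bf Conventions.} Schemes are of finite type over $\C$, and cohomology has rational coefficients. Functors on complexes are derived. Brackets, tensor products and linearity are understood in the super sense. We write $|\alpha|$ for the degree of a class $\alpha$. An operator has bi-degree $(m,d)$ if it raises $n$ by $m$ and the cohomological degree by $d$.

\section{\bf Basics on nested Hilbert schemes}\label{sect_basics}

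\subsection{\bf Intersection complexes}\label{subsect_ic}
For a scheme $X$, let $\IC_X$ be the direct sum of the intersection complexes of the irreducible components of $X_{\rm red}$. Each one is normalized to be $\Q$ in degree $0$ on a dense open subset of its component. Put $IH^*(X)=H^*(X,\IC_X)$. The formation of $\IC_X$ commutes with smooth pullback and with external products. For a quotient stack we use the equivariant intersection complex \cite{BL}.

We use the following facts on mixed Hodge modules and perverse sheaves; see \cite[\S4]{Sai} and \cite{BBD}.
\begin{enumerate}
\item[(a)] The complex $\IC_X$ is pure of weight $0$. The functors $f_!,f^*$ do not raise weights, and $f_*,f^!$ do not lower them. A complex has weights $\le0$ if and only if all its stalks do.
\item[(b)] Let $\cC$ be pure of weight $0$. Then $\pH^i(\cC)$ is pure of weight $i$, and it is semisimple both as a Hodge module and as a perverse sheaf. There is a \emph{splitting}, that is, an isomorphism
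$$\cC\cong\gr\cC:=\bigoplus_i\pH^i(\cC)[-i]$$
which induces the identity on each $\pH^i$.
\item[(c)] Direct image under a finite morphism is exact for the perverse t-structure and commutes with intermediate extension.
\end{enumerate}

\subsection{\bf Hilbert schemes of points}
Let $\cH_m$ be the direct image of $\Q_{S^{[m]}}$ under the Hilbert--Chow morphism. For a partition $\lambda=(1^{a_1}2^{a_2}\cdots)$ of $m$ with $\ell(\lambda)$ parts, put $S^{(\lambda)}=\prod_iS^{(a_i)}$. Let $\nu_\lambda\colon S^{(\lambda)}\to S^{(m)}$ be the finite map $(\eta_i)\mapsto\sum_i i\,\eta_i$. G\"ottsche and Soergel \cite{GS} proved that
\begin{equation}\label{GS}
\cH_m\cong\bigoplus_{\lambda\vdash m}\nu_{\lambda*}\Q_{S^{(\lambda)}}[2\ell(\lambda)-2m].
\end{equation}
In particular, $\cH_m[2m]$ is perverse.

For $m>0$, Nakajima's operator $\mathfrak a_{-m}(\alpha)$ on $\fock$ is induced by the correspondences
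$$
\{(I',s,I)\in S^{[l+m]}\times S\times S^{[l]}\mid I'\subset I,\ \Supp(I/I')=\{s\}\}.
$$
The operator $\mathfrak a_m(\alpha)$ is $(-1)^m$ times the one induced by the transposed correspondences, and $\mathfrak a_0(\alpha)=0$. For every $m$, the bi-degree of $\mathfrak a_{-m}(\alpha)$ is $(m,2m-2+|\alpha|)$. By \cite{Na1,Na2},
\begin{equation}\label{heis}
[\mathfrak a_m(\alpha),\mathfrak a_l(\beta)]=-m\,\delta_{m,-l}\int_S\alpha\beta\cdot\Id.
\end{equation}
The creation operators ($m<0$) generate $\fock$ freely from $\vac\in H^0(S^{[0]})$. The common kernel of the annihilation operators ($m>0$) is $\Q\vac$.

\subsection{\bf Nested Hilbert schemes}
Put $G=GL_k$, and let $\cE$ be the vector bundle on $\fM=[B/G]$ with fibers $H^0(Q_r)$. We have morphisms
$$
\pi_n\colon X_n\to\fM,\qquad \sigma\colon\fM\to Y,\qquad h_n\colon X_n\to S^{(n)}\times Y.
$$
Here $\sigma$ records the cycles of the kernels of $Q_i\to Q_{i-1}$, with $Q_0=0$. The components of $h_n$ are the cycle of $\cO_S/I_0$ and $\sigma\pi_n$. We write $\sigma_B\colon B\to Y$ for the map induced by $\sigma$. For $y\in Y$, let $\Supp(y)\subset S$ be the union of the supports of its $r$ components.

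The fiber of $\pi_n$ over a chain $Q_\bullet$ is the scheme of pairs $(I,\phi)$, where $I\in S^{[n]}$ and $\phi\colon I\to Q_r$ is surjective. The next lemma says that the singularities of $X_n$ all come from $\fM$. For another relation between nested Hilbert schemes and commuting matrices, see \cite{BE}.

\begin{lemma}\label{smooth}
The morphism $\pi_n$ is smooth. Hence $\IC_{X_n}=\pi_n^*\IC_\fM$.
\end{lemma}

\begin{proof}
Let $\Lambda'\to\Lambda$ be a surjection of local Artin $\C$-algebras. Let $Q'$ be a flat family of length $k$ sheaves over $\Lambda'$, and put $Q=Q'\otimes_{\Lambda'}\Lambda$. Take $I\in S^{[n]}(\Lambda)$ and a surjection $\phi\colon I\to Q$. We must lift $(I,\phi)$ to $\Lambda'$. This can be done separately at each point $s$ in the support of $\cO/I$ or of $Q$. Put $R=\cO_{S,s}\otimes\Lambda$ and $R'=\cO_{S,s}\otimes\Lambda'$.

By flatness, $I$ has a resolution
$$
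0\longrightarrow R^d\overset{M}{\longrightarrow}R^{d+1}\longrightarrow I\longrightarrow0 .
$$
By the Hilbert--Burch theorem \cite[Theorem 20.15]{Eis}, we may assume that the second map is given by the signed maximal minors of $M$. The map $\phi$ is the same as a surjection $u\colon R^{d+1}\to Q$ with $uM=0$. Choose any lift $u'\colon R'^{\,d+1}\to Q'$. It is surjective by Nakayama's lemma, and so $\ker u'\to\ker u$ is surjective. We can therefore lift $M$, column by column, to a matrix $M'$ with $u'M'=0$.

The matrix $M'$ and its signed maximal minors form a complex
$$0\to R'^{\,d}\to R'^{\,d+1}\to R'$$
of flat $\Lambda'$-modules, whose reduction to the residue field of $\Lambda'$ is exact. So the complex is exact, and the cokernel of its last map is flat. The ideal $I'$ of maximal minors of $M'$ is thus a flat lift of $I$, and $I'\cong{\rm coker}\,M'$. The map $u'$ induces the required lift $I'\to Q'$ of $\phi$.
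\end{proof}

\section{\bf Heisenberg algebra actions for nested Hilbert schemes}\label{sect_heis}

\subsection{\bf A decomposition by supports}
An algebraic cycle on a product of singular varieties need not determine an operator on intersection cohomology. We therefore work with the pure complexes
$$\cF_n=h_{n*}\IC_{X_n}$$
on $S^{(n)}\times Y$, in the spirit of \cite{GS,dCM}.

For $(\xi,y)\in S^{(n)}\times Y$, let $\tau(\xi,y)$ be the degree of the part of the cycle $\xi$ which lies on $\Supp(y)$. The set
$$D_n=\{(\xi,y)\in S^{(n)}\times Y\mid\tau(\xi,y)=n\}$$
is closed, and it is finite over $Y$. Addition of cycles is a finite morphism
$$
S^{(m)}\times(S^{(a)}\times Y)\to S^{(m+a)}\times Y,
$$
and we write $\cC\star\cC'$ for the direct image of $\cC\boxtimes\cC'$ under it. The set $\{\tau\ge a\}$ is the image of $S^{(m)}\times D_a$, so $\tau$ is upper semicontinuous.

Define the \emph{type} of a simple Hodge module or perverse sheaf on $S^{(n)}\times Y$ to be the value of $\tau$ at a general point of its support. Let $\cF_{n,a}$ be the sum of the simple summands of $\gr\cF_n$ of type $a$, and put
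$$\cV_n=\cF_{n,n}.$$
Thus $\cV_n$ is the part of $\gr\cF_n$ supported on $D_n$.

\begin{proposition}\label{decomp}
There are canonical isomorphisms $\cF_{n,a}\cong\cH_{n-a}\star\cV_a$. Hence
$$\gr\cF_n\cong\bigoplus_{m+a=n}\cH_m\star\cV_a.$$
\end{proposition}

\begin{proof}
Fix $a$ and put $m=n-a$. Let $U\subset S^{(m)}\times S^{(a)}\times Y$ be the open set of triples $(\eta,\xi,y)$ such that $\Supp(\eta)$ is disjoint from $\Supp(\xi)\cup\Supp(y)$. The addition map $e\colon U\to S^{(n)}\times Y$ is \'etale. Splitting off the part of a subscheme that lies over $\eta$ identifies the base change of $X_n$ to $U$ with $(S^{[m]}\times X_a)|_U$. Therefore $e^*\cF_n=(\cH_m\boxtimes\cF_a)|_U$. Since $\cH_m[2m]$ is perverse, we get
\begin{equation}\label{factor}
e^*\gr\cF_n=(\cH_m\boxtimes\gr\cF_a)|_U.
\end{equation}

Let $\Sigma=\{\tau=a\}\subset S^{(n)}\times Y$. On $U$ we have $\tau\circ e\le a$, with equality exactly on the closed subset $U_0=U\cap(S^{(m)}\times D_a)$. The map $U_0\to\Sigma$ is \'etale and bijective, so it is an isomorphism.

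On each side of \eqref{factor}, take the sum of the simple summands supported on $U_0$. On the left, the summands of $\gr\cF_n$ of type $>a$ pull back to zero. Those of type $<a$ pull back to sums of simple objects which are not supported on $U_0$. So we obtain $e^*\cF_{n,a}$. On the right we obtain $(\cH_m\boxtimes\cV_a)|_U$. The inverse image of $\Sigma$ in $S^{(m)}\times D_a$ is $U_0$, so this gives
\begin{equation}\label{on_stratum}
\cF_{n,a}|_\Sigma\cong(\cH_m\star\cV_a)|_\Sigma.
\end{equation}

By \eqref{GS}, every simple summand of $\cH_m\boxtimes\cV_a$ has support $\nu_\lambda(S^{(\lambda)})\times Z$ with $Z\subset D_a$. A general point of this set lies in $U_0$. By \S\ref{subsect_ic}(c), all simple summands of $\cH_m\star\cV_a$ have type $a$. Thus, in each perverse degree, both $\cF_{n,a}$ and $\cH_m\star\cV_a$ are intermediate extensions from $\Sigma$, and \eqref{on_stratum} extends uniquely.
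\end{proof}

\subsection{\bf Definition of the Heisenberg operators}
From now on we fix a splitting of each $\cF_n$. Proposition~\ref{decomp} then gives
\begin{equation}\label{split}
\cF_n\cong\bigoplus_{m+a=n}\cH_m\star\cV_a.
\end{equation}
Put $V_n=H^*(S^{(n)}\times Y,\cV_n)$ and $V=\bigoplus_nV_n$. Taking cohomology in \eqref{split}, we obtain an isomorphism of bigraded spaces
\begin{equation}\label{tensor}
\Wfock\cong\fock\otimes V.
\end{equation}

\begin{definition}
For $m\in\Z$ and $\alpha\in H^*(S)$, let $\wa_m(\alpha)$ be the operator on $\Wfock$ which corresponds to $\mathfrak a_m(\alpha)\otimes\Id_V$ under \eqref{tensor}.
\end{definition}

\begin{proposition}\label{prop_heis}
The operators $\wa_m(\alpha)$ satisfy \eqref{heis} and are $H^*(Y)$-linear. The bi-degree of $\wa_{-m}(\alpha)$ is $(m,2m-2+|\alpha|)$, and the vacuum space is $V$.
\end{proposition}

\begin{proof}
A morphism of complexes on $S^{(n)}\times Y$ commutes with cup product by $H^*(Y)$. So \eqref{tensor} is $H^*(Y)$-linear, where $H^*(Y)$ acts on the factor $V$. The other statements follow from the corresponding ones for $\fock$.
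\end{proof}

The operators induced on $\bigoplus_nH^*(\gr\cF_n)$ do not depend on the splittings, because the isomorphism in Proposition~\ref{decomp} is canonical.

\subsection{\bf Comparison with the operators of Li and Qin}

\begin{lemma}\label{compare}
For $\bk=(1)$, the $\wa_m(\alpha)$ are the Heisenberg operators of \cite{LQ1}.
\end{lemma}

\begin{proof}
Here $X_n$ is smooth and $h_n$ is semismall \cite[\S7.2]{dCM}. So $\cF_n[2n+2]$ is perverse, and there is no splitting to choose. Let $m>0$, and let
$$\mu\colon S\times S^{(n)}\times Y\to S^{(n+m)}\times Y,\qquad(s,\xi,y)\mapsto(ms+\xi,y).$$
The creation operators of \cite{LQ1} are induced by the set $\widetilde Q\subset X_{n+m}\times S\times X_n$ of triples $(I'_\bullet,s,I_\bullet)$ with
$$
I'_0\subset I_0,\quad I'_1\subset I_1,\quad\Supp(I_0/I_0')=\{s\},\quad\Supp(I_0/I_1)=\Supp(I'_0/I'_1).
$$
It has dimension $2n+m+3$ by \cite[Lemma 3.1]{LQ1}, and it lies in the fiber product of $X_{n+m}$ and $S\times X_n$ over $S^{(n+m)}\times Y$. So its class defines a morphism
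\begin{equation}\label{corr}
\mu_*(\Q_S\boxtimes\cF_n)[2-2m]\to\cF_{n+m};
\end{equation}
see \cite[\S2.3]{dCM}. After a shift by $2n+2m+2$, both sides are semisimple perverse sheaves. Nakajima's correspondences, together with \eqref{split}, define a second morphism with the same source and target.

We compare the two morphisms on the summand of the source that comes from $\cH_l\star\cV_a\subset\cF_n$. This summand has type $a$. So it suffices to compare them after pullback to the open set $U\subset S^{(l+m)}\times S^{(a)}\times Y$ used in Proposition~\ref{decomp}. Over $U$, the space $S\times X_n$ is the disjoint union of the locus where $s\in\Supp(\eta)$ and the locus where $s\in\Supp(\xi)$. On the second locus, the point of $X_n$ has $\tau\le a-m$, so our summand comes from the first. The first locus is $(S\times S^{[l]}\times X_a)|_U$, and there $\widetilde Q$ is the product of Nakajima's correspondence and the diagonal of $X_a$. Hence the creation operators agree.

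The annihilation operators of \cite{LQ1} come from morphisms in the direction opposite to \eqref{corr}. These vanish on $\cV_{n+m}$, since the left side of \eqref{corr} has only summands of type $\le n$. So the annihilation operators of both actions kill $V$. As $V$ generates $\Wfock$ under the creation operators, the relations \eqref{heis} show that the annihilation operators agree.
\end{proof}

\subsection{\bf Ordinary cohomology}

\begin{proposition}\label{failure}
Let $k\ge2$. There are no $H^*(S^{(k)})$-linear operators $\wa_{-m}(\alpha)$ on $\bigoplus_nH^*(S^{[n,n+k]})$, of bi-degrees $(m,2m-2+|\alpha|)$, which satisfy \eqref{heis}.
\end{proposition}

\begin{proof}
Suppose that they exist. The divisor of non-reduced subschemes has a nonzero class $\delta_k\in H^2(S^{[k]})$. The image of this divisor in $S^{(k)}$ has dimension $2k-2$, so $\delta_k$ is killed by $H^{\ge4k-2}(S^{(k)})$. Put $Z=S^{[1,k+1]}$. The class
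$$c=\wa_{-1}(1_S)\,\delta_k\in H^2(Z)$$
is nonzero by \eqref{heis}, and it is also killed by $H^{\ge4k-2}(S^{(k)})$.

Topologically, $h_1\colon Z\to S\times S^{(k)}$ is the base change of the Hilbert--Chow morphism of $S^{[k+1]}$ along the addition map. By \eqref{GS} and proper base change, $h_1^*$ is injective, and its cokernel in degree $2$ is $H^0(T)$, where
$$
T=\{(s,s',\eta)\in S\times S\times S^{(k-1)}\mid s=s'\text{ or }s\in\Supp(\eta)\}.
$$
The two irreducible components of $T$ meet, so this cokernel has dimension $1$.

Let $\delta\in H^2(Z)$ be the pullback of $\delta_{k+1}$. A general fiber $F$ of $Z\to S^{(k)}$ is the blowup of $S$ at $k$ points, and $\delta|_F$ is twice the exceptional divisor. Hence $\int_F\delta^2\ne0$, while $\int_F\delta\cdot h_1^*b=0$ for every $b\in H^2(S\times S^{(k)})$. So we can write $c=h_1^*b+x\delta$ with $x\in\Q$.

The point class of $S^{(k)}$ kills $c$, so $\int_Fc\,\delta=0$ and $x=0$. Then $b$ is killed by $H^{\ge4k-2}(S^{(k)})$. The K\"unneth formula and Poincar\'e duality on $S^{(k)}$ give $b=0$. Thus $c=0$, a contradiction.
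\end{proof}

\section{\bf Translation operators for nested Hilbert schemes}\label{sect_trans}

The aim of this section is to identify $V$ with $IH^*(\fM)$. The statement is analogous to Rennemo's theorem \cite{Ren}, in which the vacuum space for the Hilbert schemes of a planar curve is the homology of the compactified Jacobian. We work with complexes on $Y$. Let $\pr\colon S^{(n)}\times Y\to Y$ be the projection, and put
$$
\cW_n=\pr_*\cV_n,\qquad \cW=\bigoplus_{n\ge0}\cW_n,\qquad\cM=\sigma_*\IC_\fM.
$$
We first show by a counting argument that $\cM$ and $\cW$ have the same size. We then show that a natural map $\cM\to\cW$ is injective.

\subsection{\bf A recursion in the Hall algebra}
We use the following form of the motivic Hall algebra of $0$-dimensional sheaves. A \emph{function of length $j$} is a rule $f$ which assigns a class $f(Q)\in K_0({\rm Var}/T)$ to every flat family $Q$ of length $j$ sheaves on $S$ over a scheme $T$, compatibly with base change. Let $f$ and $g$ have lengths $i$ and $j$. For a family $Q$ of length $i+j$, define $(f*g)(Q)$ to be the pushforward of $f(Q')\cdot g(Q/Q')$ from the relative Quot scheme of subsheaves $Q'\subset Q$ of length $i$. This product is associative, since both triple products are computed on the scheme of two-step flags. The functions of length $0$ form the central subring $K_0({\rm Var})$. Let $\LL=[\mathbb A^1]$, and let $\mathbf 1_j$ be the function of length $j$ with $\mathbf 1_j(Q)=[T]$.

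Let $f_{j,n}(Q)$ be the class of the scheme of triples $(t,I,\phi)$, where $t\in T$, $I\in S^{[n]}$, and $\phi\colon I\to Q_t$ is surjective. Put $f_j=\sum_nf_{j,n}q^n$, so that $f_0=\sum_n[S^{[n]}]q^n$.

The next lemma is a wall-crossing identity of the kind used in \cite{Bri,ST}. For $j=1$ it comes down to the relation between the generators and the socle of an ideal, as in \cite{ES}.

\begin{lemma}\label{wall}
For every $j\ge0$,
$$\sum_{i=0}^jf_i*\mathbf 1_{j-i}=\LL^j\sum_{i=0}^jq^i\,\mathbf 1_{j-i}*f_i.$$
\end{lemma}

\begin{proof}
Let $Q$ be a sheaf of length $j$, and let $I\in S^{[n]}$. We have $\chi(I,Q)=j$ and $\Ext^2(I,Q)=0$. By Serre duality,
$$\Ext^1(I,Q)\cong\Ext^2(\cO_S/I,Q)\cong\Hom(Q,\cO_S/I)^\vee.$$
Hence
\begin{equation}\label{RR}
\dim\Hom(I,Q)=j+\dim\Hom(Q,\cO_S/I).
\end{equation}

Now let $Q$ be a family over $T$. Let $C_n$ and $C'_n$ be the linear schemes over $T\times S^{[n]}$ with fibers $\Hom(I,Q_t)$ and $\Hom(Q_t,\cO_S/I)$. Both are vector bundles over the strata of a suitable stratification. So \eqref{RR} gives $[C_n]=\LL^j[C_n']$ in $K_0({\rm Var}/T)$.

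Sorting the maps $I\to Q_t$ by their images, we find
$$[C_n]=\sum_i(f_{i,n}*\mathbf 1_{j-i})(Q).$$
Sort the maps $Q_t\to\cO_S/I$ by their kernels. Let $Q''$ be a sheaf of length $i$. An injection $Q''\to\cO_S/I$ has image $J/I$ for some $J\in S^{[n-i]}$. Giving $I$ and the injection is the same as giving $J$ and a surjection $J\to Q''$. Therefore
$$[C_n']=\sum_i(\mathbf 1_{j-i}*f_{i,n-i})(Q).$$
Multiply by $q^n$ and sum over $n$.
\end{proof}

We solve this recursion in the free associative algebra $\mathsf A=\Z[\LL]\langle u_1,u_2,\dots\rangle$. It is graded by $\deg u_j=j$, and each graded piece $\mathsf A_j$ is a free $\Z[\LL]$-module of finite rank. Put $u_0=1$, and let $\sum_jv_j$ be the inverse of $\sum_ju_j$, with $v_j\in\mathsf A_j$. Define $A_j=\sum_nA_{j,n}q^n\in\mathsf A_j[[q]]$ by $A_0=1$ and
\begin{equation}\label{rec}
(1-\LL^jq^j)A_j=\sum_{i=0}^{j-1}\big(\LL^jq^i\,u_{j-i}A_i-A_iu_{j-i}\big),\qquad j\ge1.
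\end{equation}
Let $\epsilon$ be the algebra homomorphism with $\epsilon(u_j)=\mathbf 1_j$. By Lemma~\ref{wall} and induction on $j$,
\begin{equation}\label{solve}
f_j=f_0\cdot\epsilon(A_j).
\end{equation}

\begin{lemma}\label{rational}
{\rm(i)} The series $A_j\prod_{i=1}^j(1-\LL^iq^i)$ is a polynomial in $q$ of degree at most $\binom j2$. In particular, $A_{j,n}$ is divisible by $\LL^{n-\binom j2}$ for $n\ge\binom j2$.

{\rm(ii)} In the $\LL$-adic completion of $\mathsf A_j$, we have $\sum_nA_{j,n}=v_j$.
\end{lemma}

\begin{proof}
(i) Multiply \eqref{rec} by $\prod_{l=1}^{j-1}(1-\LL^lq^l)$. By induction, the $i$-th term on the right becomes a polynomial of degree at most
$$i+\binom i2+\sum_{i<l<j}l=\binom j2.$$

(ii) By (i), we may set $q=1$ in the completion. There $1-\LL^j$ is invertible, so \eqref{rec} with $q=1$ has a unique solution. That equation reads
$$\sum_{i=0}^jA_iu_{j-i}=\LL^j\sum_{i=0}^ju_{j-i}A_i.$$
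For $j\ge1$, both sides vanish if we substitute $A_i=v_i$.
\end{proof}

\begin{corollary}\label{motivic}
With coefficients in $K_0({\rm Var})\big[[G]^{-1}\big]$, the series
$$
\prod_{j=1}^k(1-\LL^jq^j)\cdot\frac{\sum_n[X_n]q^n}{\sum_n[S^{[n]}]q^n}
$$
is a polynomial in $q$ of degree at most $\binom k2$. The same holds for the punctual schemes at a point $s\in S$. Both statements also hold for virtual Hodge polynomials and for Euler numbers.
\end{corollary}

\begin{proof}
Evaluate \eqref{solve} on the universal sheaf $Q_r$ over $B$. The class $f_{k,n}(Q_r)$ is represented by $X_n\times_\fM B$, which is a Zariski locally trivial $G$-bundle over $X_n$. Now apply Lemma~\ref{rational}(i). In the punctual case, use only sheaves $Q$ and $\cO_S/I$ supported at $s$; the proof of Lemma~\ref{wall} is unchanged. Finally, virtual Hodge polynomials lie in a domain in which that of $G$ is nonzero, and they specialize to Euler numbers.
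\end{proof}

\subsection{\bf The size of the vacuum space}
We approximate $\fM$ by projective schemes, as is done for quiver moduli in \cite{MR}. Let $F_N$ be the flag Quot scheme of chains of surjections $\cO_S^{N}\to Q_r\to\dots\to Q_1$. Let $\cM_N$ be the direct image of $\IC_{F_N}$ on $Y$. It is pure of weight $0$. Since $F_N$ is open in the vector bundle $\cE^{\oplus N}$ over $\fM$, pullback gives a map $\cM\to\cM_N$.

\begin{lemma}\label{approx}
For $N\ge k$, the cone of $\cM\to\cM_N$ has no cohomology sheaves in degrees below $N-k$.
\end{lemma}

\begin{proof}
Pullback from $\fM$ to $\cE^{\oplus N}$ does not change the direct image on $Y$. Let $\iota$ be the inclusion of the complement of $F_N$ in $\cE^{\oplus N}$. On this complement, the map $\C^N\to H^0(Q_r)$ is not surjective. So the complement has codimension at least $N-k+1$ in each fiber, and hence in each irreducible component. The cosupport condition for perverse sheaves shows that $\iota^!\IC$ lies in degrees $\ge N-k+1$. The cone in question is the direct image of $\iota^!\IC[1]$.
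\end{proof}

The Grothendieck group of mixed Hodge modules on $Y$ is free on the simple objects, and so it is graded by weight. Let $\widehat K$ be its completion in which we allow infinite sums with weights tending to $+\infty$. It is a $K_0({\rm Var})$-module, where $[T]$ acts by tensor product with $H_c^*(T)$. The class $\LL$ acts invertibly and raises weights by $2$. Therefore $[G]=\prod_{i=0}^{k-1}(\LL^k-\LL^i)$ also acts invertibly.

If $\cC$ is pure of weight $0$, then the weight $i$ part of $[\cC]$ is $(-1)^i[\pH^i(\cC)]$. By semisimplicity, it determines $\pH^i(\cC)$ up to isomorphism.

Consider the $K_0({\rm Var})$-linear map
$$
K_0({\rm Var}/B)\to\widehat K,\qquad[g\colon T\to B]\mapsto[G]^{-1}\cdot[(\sigma_Bg)_!\,g^*\IC_B].
$$
For a function $f$ of length $k$, let $\Phi(f)$ be the image of $f(Q_r)$ under this map. For $A\in\mathsf A_k$, put $\Phi(A)=\Phi(\epsilon(A))$. Since $\mathsf A_k$ has finite rank, $\Phi$ extends continuously to the $\LL$-adic completion of $\mathsf A_k$.

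\begin{proposition}\label{size}
{\rm(i)} We have $[\cW_n]=\Phi(A_{k,n})$ for all $n$.

{\rm(ii)} For each $i$, only finitely many $\pH^i(\cW_n)$ are nonzero, and the perverse sheaves $\pH^i(\cM)$ and $\pH^i(\cW)$ are isomorphic.
\end{proposition}

\begin{proof}
(i) The class $f_{k,n}(Q_r)$ is represented by the $G$-bundle $X_n\times_\fM B$ over $X_n$. By Lemma~\ref{smooth}, the pullbacks of $\IC_B$ and $\IC_{X_n}$ to this bundle coincide. As the bundle is Zariski locally trivial, we get $\Phi(f_{k,n})=[\pr_*\cF_n]$. On the other hand, \eqref{split} gives
$$\sum_n[\pr_*\cF_n]\,q^n=f_0\cdot\sum_n[\cW_n]\,q^n.$$
Compare with \eqref{solve} and cancel the invertible series $f_0$.

(ii) By (i) and Lemma~\ref{rational}, the classes $[\cW_n]$ tend to $0$ in $\widehat K$, and their sum is $\Phi(v_k)$. Each $\cW_n$ is pure of weight $0$, so the first assertion follows.

Let $g_j$ be the function of length $j$ given by the scheme of surjections $\cO_S^N\to Q_t$. Sorting all maps $\cO_S^N\to Q_t$ by their images gives $\sum_ig_i*\mathbf 1_{j-i}=\LL^{Nj}\mathbf 1_j$. As in (i), we have $\Phi(g_k)=[\cM_N]$. Hence
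$$
[\cM_N]=\Phi\Big(\sum_{j=0}^k\LL^{Nj}u_jv_{k-j}\Big),
$$
which tends to $\Phi(v_k)$ as $N\to\infty$. Taking the parts of weight $i$, we see that $\pH^i(\cM_N)\cong\bigoplus_n\pH^i(\cW_n)$ for large $N$. By Lemma~\ref{approx}, we also have $\pH^i(\cM)\cong\pH^i(\cM_N)$ for large $N$.
\end{proof}

\subsection{\bf Identification of the vacuum space}
By Lemma~\ref{smooth}, pullback along $\pi_n$ gives a map $\cM\to\pr_*\cF_n$. Compose it with the projection to the summand with $m=0$ in \eqref{split}, and call the result $\theta_n\colon\cM\to\cW_n$. By Proposition~\ref{size}(ii), the direct sum $\cW$ is also the product of the $\cW_n$. So the $\theta_n$ define a morphism
$$\Theta\colon\cM\to\cW$$
in the bounded below derived category of sheaves on $Y$.

\begin{lemma}\label{inject}
The morphism $\Theta$ is injective on the stalks of all cohomology sheaves.
\end{lemma}

\begin{proof}
Let $y\in Y$ and $\kappa\in H^i(\cM_y)$, and assume that $\theta_n(\kappa)=0$ for all $n$. The class $\kappa$ can be pulled back to any scheme which maps to $\fM$ over the point $y$.

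\medskip\noindent
{\bf Step 1}: \emph{The pullback of $\kappa$ to $h_n^{-1}(\xi,y)$ is zero for all $n$ and all $\xi\in S^{(n)}$.}

We use induction on $n$. Suppose first that $a=\tau(\xi,y)<n$. Write $\xi=\eta+\xi'$, where $\xi'$ is the part of $\xi$ on $\Supp(y)$. Then $h_n^{-1}(\xi,y)$ is the product of a Hilbert--Chow fiber and $h_a^{-1}(\xi',y)$. Its map to $\fM$ factors through the second factor, so the pullback is zero by induction.

Now consider all $\xi$ together. The pullback of $\kappa$ to the fiber of $X_n$ over $y$ is a class in $H^i(S^{(n)}\times\{y\},\cF_n)$. It defines a global section $\gamma$ of the $i$-th cohomology sheaf of $\cF_n|_{S^{(n)}\times\{y\}}$. The germs of $\gamma$ are the classes in question, so $\gamma$ vanishes outside $D_n$.

Decompose $\gamma$ according to \eqref{split}. Its component in $\cV_n$ is zero because $\theta_n(\kappa)=0$. Let $m>0$. The restriction of $\cV_a$ to $S^{(a)}\times\{y\}$ has finite support, so it is a direct sum of shifted skyscraper sheaves. By \eqref{GS}, the $i$-th cohomology sheaf of $(\cH_m\star\cV_a)|_{S^{(n)}\times\{y\}}$ is then a direct sum of sheaves $\nu_*\Q_{S^{(\lambda)}}$, where $\lambda\vdash m$ and $\nu=\nu_\lambda+\xi'$ for a fixed cycle $\xi'$. Since $S^{(\lambda)}$ is connected, a nonzero global section of such a sheaf has a nonzero germ at every point of the image of $\nu$. That image is not contained in $D_n$, because $m>0$. Hence $\gamma=0$.

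\medskip\noindent
{\bf Step 2}: \emph{The pullback of $\kappa$ to the reduced fiber $F_{N,y}$ of $F_N$ over $y$ is zero for all $N\ge1$.}

At each $s\in\Supp(y)$ choose local parameters $x_1,x_2$. Let $J\subset\cO_S$ be the ideal which equals $(x_1^k,x_2^k)$ at these points and $\cO_S$ elsewhere. Put $I=J^{N-1}$, and let $\xi\in S^{(n)}$ be the cycle of $\cO_S/I$. Since $x_1^k,x_2^k$ is a regular sequence, there is an isomorphism
$$I/JI\cong(\cO_S/J)^{N}.$$
The ideal $J$ kills every sheaf of length $k$ supported on $\Supp(y)$. As $F_{N,y}$ is reduced, $J$ kills the universal sheaf $Q_r$ over it. The universal surjection $\cO_S^N\to Q_r$ thus factors through $(\cO_S/J)^N$, and yields a surjection $I\to Q_r$. This defines a morphism $F_{N,y}\to h_n^{-1}(\xi,y)$ over $\fM$. Step 2 now follows from Step 1.

\medskip
By Step 2, $\kappa$ maps to zero in $H^i((\cM_N)_y)$ for all $N$. Lemma~\ref{approx} gives $\kappa=0$.
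\end{proof}

\begin{proposition}\label{vacuum}
The morphism $\Theta$ is an isomorphism. It induces an isomorphism of graded $H^*(Y)$-modules $\Theta\colon IH^*(\fM)\to V$.
\end{proposition}

\begin{proof}
By Proposition~\ref{size}(ii), the source and target of $\pH^i(\Theta)$ have the same finite length. So it suffices to show that $\pH^i(\Theta)$ is injective for every $i$. Suppose that its kernel contains a simple perverse sheaf $\cP$, with support $Z$.

For large $N$, we have ${}^p\tau_{\le i}\cM\cong{}^p\tau_{\le i}\cM_N$ by Lemma~\ref{approx}. Using a splitting of $\cM_N$, we lift the inclusion of $\cP$ to a map $\cP[-i]\to\cM$ whose composite with $\cM\to\cM_N$ is split injective. In particular, this map is injective on stalks. By Lemma~\ref{inject}, so is the composite $\cP[-i]\to\cW$.

This composite is zero on $\pH^i$, so it factors through ${}^p\tau_{<i}\cW$. At a general point of $Z$, the stalk of ${}^p\tau_{<i}\cW$ vanishes in degree $i-\dim Z$, whereas the stalk of $\cP[-i]$ does not. This is a contradiction.
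\end{proof}

\subsection{\bf Definition of the translation operators}

\begin{definition}
For $1\le j\le k$, let $c_j$ denote cup product with $c_j(\cE)$ on $IH^*(\fM)$. The \emph{translation operator} $\wt_j$ is the operator on $\Wfock$ which corresponds to $\Id\otimes\Theta c_j\Theta^{-1}$ under \eqref{tensor}.
\end{definition}

The operator $\wt_j$ has cohomological degree $2j$. The $\wt_j$ commute with each other, with $H^*(Y)$ and with the Heisenberg operators. The next proposition shows that they act freely.

\begin{proposition}\label{free}
Restriction $IH^*(\fM)\to IH^*(B)$ is surjective. Any homogeneous lifts of a homogeneous basis of $IH^*(B)$ form a basis of $IH^*(\fM)$ over $\Q[c_1,\dots,c_k]$.
\end{proposition}

\begin{proof}
We first show that $\cG=\sigma_{B*}\IC_B$ is pure of weight $0$. By \S\ref{subsect_ic}(a), it is enough to show that its stalk at each $y\in Y$ has weights $\le0$.

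Let $\Supp(y)=\{s_1,\dots,s_l\}$, and let $d_b$ be the total multiplicity of $s_b$ in $y$. Put $L=\prod_bGL_{d_b}\subset G$. Split sheaves according to their supports, and choose \'etale coordinates at each $s_b$. This identifies $\sigma_B$, \'etale locally near $y$, with the map
$$
B'=G\times_L\prod_bB_b\longrightarrow Y'=\prod_bY_b
$$
near the origin of $Y'$. Here $B_b$ is the scheme of pairs of commuting $d_b\times d_b$ matrices together with an invariant flag of the appropriate type, and $Y_b$ is the corresponding product of symmetric products of $\mathbb A^2$.

Scaling the matrices gives an action of $\C^*$. It contracts $Y'$ to the origin, and it contracts $B'$ to the locus where all the matrices vanish. This locus is $G/L'$, where $L'$ is a parabolic subgroup of $L$. For a $\C^*$-equivariant complex, restriction to the fixed locus of such a contraction is an isomorphism on cohomology \cite{Spr}. Applying this to $Y'$ and to $B'$, we get
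$$
H^*(\cG_y)\cong IH^*(B')\cong H^*(G/L',\IC_{B'}).
$$
The variety $G/L'$ is an affine space bundle over a partial flag variety of $G$. So it is simply connected, and its cohomology is pure. The $j$-th cohomology sheaf of $\IC_{B'}|_{G/L'}$ is $G$-equivariant, hence constant, and it has weights $\le j$. The hypercohomology spectral sequence shows that $H^i(\cG_y)$ has weights $\le i$. Thus $\cG$ is pure.

Let ${\rm Gr}$ be the Grassmannian of $k$-dimensional quotients of $\C^N$. Let $B_N\to{\rm Gr}$ be the bundle with fiber $B$ associated with the universal quotient bundle. For large $N$, we have $IH^i(B_N)=IH^i(\fM)$ in any given range of degrees.

The direct image of $\IC_{B_N}$ on $Y\times{\rm Gr}$ is isomorphic to $\cG\boxtimes\Q$, Zariski locally on ${\rm Gr}$. So it is pure, and it is a direct sum of shifted simple perverse sheaves. A simple perverse sheaf is determined by any nonzero restriction to an open set. Hence each summand is a shift of a complex $\cP\boxtimes\Q_{\rm Gr}$. It follows that restriction to a fiber, $IH^*(B_N)\to IH^*(B)$, is surjective.

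Since $IH^*(B)$ is finite dimensional, this proves the first assertion. The second follows from the Leray--Hirsch theorem for $\fM\to BG$, as $H^*(BG)=\Q[c_1,\dots,c_k]$.
\end{proof}

\section{\bf Nested Hilbert schemes and Lie algebras}\label{sect_main}

\subsection{\bf The main theorem}

\begin{definition}
Let $\tilde{\mathfrak h}_S$ be the Heisenberg algebra spanned by the operators $\wa_m(\alpha)$ and the identity. Put
$$
\Lie=\tilde{\mathfrak h}_S\oplus H^*(Y)\oplus\bigoplus_{j=1}^k\Q\,\wt_j,
$$
where all brackets involving $H^*(Y)$ or a $\wt_j$ are zero.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{int_thm}]
By \eqref{tensor} and Proposition~\ref{vacuum}, we have $\Wfock\cong\fock\otimes IH^*(\fM)$. Under this isomorphism, $\tilde{\mathfrak h}_S$ acts on the first factor, while $H^*(Y)$ and the $\wt_j$ act on the second by cup product. So $\Wfock$ is a representation of $\Lie$.

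Choose homogeneous classes $w_1,\dots,w_d\in IH^*(\fM)$ which restrict to a basis of $IH^*(B)$. By Proposition~\ref{free}, the classes
\begin{equation}\label{basis}
\wa_{-m_1}(\alpha_1)\cdots\wa_{-m_l}(\alpha_l)\;\wt_1^{e_1}\cdots\wt_k^{e_k}\;\Theta(w_i)
\end{equation}
form a basis of $\Wfock$. Here $\mathfrak a_{-m_1}(\alpha_1)\cdots\mathfrak a_{-m_l}(\alpha_l)\vac$ runs through a monomial basis of $\fock$, the $e_j$ are nonnegative integers, and $1\le i\le d$. This is the second isomorphism of the theorem.

It remains to prove \eqref{main_formula}. Define a continuous additive map $\beta\colon\widehat K\to\Z((z))$ by
$$
\beta[\cP]=\sum_j(-1)^j\dim H^j(Y,\cP)\,z^{w+j}
$$
for a simple Hodge module $\cP$ of weight $w$. It turns the action of $\LL$ into multiplication by $z^2$. For a pure complex $\cC$ of weight $0$, \S\ref{subsect_ic}(b) gives $\beta[\cC]=\sum_i(-1)^i\dim H^i(Y,\cC)z^i$. Let $V_n^i$ be the part of $V_n$ of cohomological degree $i$. By Proposition~\ref{size}(i) and Lemma~\ref{rational}(i),
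\begin{equation}\label{char_V}
\sum_{n,i}(-1)^i\dim V_n^i\;z^iq^n=\frac{P_\bk(z,q)}{\prod_{j=1}^k(1-z^{2j}q^j)},
\end{equation}
where $P_\bk$ is a polynomial in $q$ of degree at most $\binom k2$. Its coefficients lie in $\Z[z]$, because each $V_n$ is a graded subspace of $IH^*(X_n)$. Formula \eqref{main_formula} follows from \eqref{char_V} and \eqref{tensor}. Finally, set $q=1$ in \eqref{char_V}. Propositions~\ref{vacuum} and \ref{free} give $P_\bk(z,1)=p(B)$.
\end{proof}

Formula \eqref{char_V} shows that there is a constant $C$ with $V_n^i=0$ for $|i-2n|>C$. Hence $\wt_j$ maps $IH^*(X_n)$ into the sum of the $IH^*(X_{n'})$ with $|n'-n-j|\le C$. This is the bounded error mentioned in the introduction.

\begin{example}
Let $\bk=(1)$. Then $B=Y=S$ and $IH^*(\fM)=H^*(S)[c_1]$. The polynomial $P_\bk$ does not involve $q$, so it equals $p(S)$. We recover \eqref{cheah} and \eqref{liqin}. The Heisenberg operators are those of Li and Qin by Lemma~\ref{compare}. The operator $\wt_1$ is conjugate to their $\wt$ by an automorphism which commutes with $\tilde{\mathfrak h}_S$ and $H^*(S)$.
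\end{example}

\begin{example}
Let $k=2$, and write $E=E(z)=p(S)$. Since $P_\bk$ has degree at most $1$ in $q$, formula \eqref{main_formula} gives
\begin{equation}\label{k2}
P_\bk=p(X_0)+q\,\big(p(X_1)-(E+z^2)\,p(X_0)\big).
\end{equation}

First take $\bk=(2)$. Then $p(X_0)=p(S^{[2]})=\frac12(E^2+E(z^2))+z^2E$. The residual point defines a map $S^{[2,3]}\to S^{[1,3]}=X_1$. It is bijective, except that it has fiber $\mathbb P^1$ over the surface where the ideal of colength $3$ is $\mathfrak m_s^2$. So it is a small resolution, and \eqref{cheah} gives $p(X_1)=E\,(p(X_0)+z^2E+z^4)$. By \eqref{k2},
$$
\sum_{n\ge0}p(S^{[n,n+2]})\,q^n
=\frac{(1+z^2q)E^2+(1-z^2q)E(z^2)+2z^2E}{2\,(1-z^2q)(1-z^4q^2)}\cdot\mathsf G_S(z,q).
$$

Next take $\bk=(1,2)$. Then $p(X_0)=p(S^{[1,2]})=E^2+z^2E$. The map $X_1=S^{[1,2,3]}\to S^{[1,2]}\times S$ has fiber $\mathbb P^1$ over the union of two copies of $S^{[1,2]}$ which meet along $\mathbb P(T_S)$, and it is bijective elsewhere. So the virtual Poincar\'e polynomial of $X_1$ is
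$$(E+2z^2)\,p(X_0)-z^2(1+z^2)E.$$
The pairs of commuting upper triangular $2\times2$ matrices form the product of $\mathbb A^2$ and a three-dimensional quadric cone. By Lemma~\ref{smooth}, $X_1$ therefore has a transversal threefold node along the locus where $I_0/I_2\cong\cO_s^2$, and is smooth elsewhere. This locus is a copy of $\mathbb P(T_S)$. Blowing up the inverse image of the diagonal of $Y=S\times S$ gives a small resolution, which replaces the locus by a $\mathbb P^1$-bundle over it. Hence $p(X_1)=(E+2z^2)\,p(X_0)$, and \eqref{k2} gives
$$
\sum_{n\ge0}p(S^{[n,n+1,n+2]})\,q^n=\frac{E^2+z^2E}{(1-z^2q)^2}\cdot\mathsf G_S(z,q).
$$
\end{example}

\subsection{\bf Quasi-projective case}
Let $S$ now be a connected smooth quasi-projective surface. Following \cite{Na2}, label the creation operators by $H^*(S)$ and the annihilation operators by $H^*_c(S)$. With this convention, Theorem~\ref{int_thm} holds for $S$.

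To see this, embed $S$ as an open subset of a smooth projective surface $\overline S$. The complexes $\cH_m$, $\cF_n$, $\cV_n$ and $\cM$ for $S$ are restrictions of those for $\overline S$. The same is true of $\cW_n$, because $\Supp(\xi)\subset\Supp(y)$ on $D_n$. So the isomorphisms of complexes in \eqref{split} and Proposition~\ref{vacuum}, and the identity in Proposition~\ref{size}(i), hold for $S$ by restriction. The proofs of Proposition~\ref{free} and Theorem~\ref{int_thm} make no further use of projectivity.

\end{document}
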